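\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Alg}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Canonical Feynman integrals without blow-ups]
{An elementary proof of finiteness and Stokes relations for canonical
Feynman integrals with kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown attached canonical integrals to graphs with masses and momenta, and
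proved that they are finite generalised Feynman integrals which obey graphical
relations. We give a short, self-contained proof, for all canonical forms and
for both complex and quaternionic momenta. It uses no compactification. Both
the finiteness and the relations follow from one estimate, which comes from the
Cauchy--Schwarz inequality and holds for arbitrary Euclidean kinematics.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Br22}, Brown extended the canonical graph integrals of \cite{Br21} to
graphs with masses and external momenta. His main theorem says that these
integrals converge, that they have the shape of parametric Feynman integrals,
and that they satisfy relations governed by ultraviolet and infrared subgraphs.
The proof takes place on an iterated blow-up of projective space. The purpose of
this paper is to prove the theorem using only linear algebra and Stokes' formula
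on a convex polytope.

We begin with the objects involved. Let $G$ be a connected graph with $h_G$
loops and a set $E=\{1,\ldots,N\}$ of directed internal edges. Each edge has a
mass $m_e\in\R$, possibly zero. The external legs carry momenta $q_i\in\F$ with
sum zero, where $\F$ is either $\C\cong\R^2$ or the quaternions $\HH\cong\R^4$.
The Symanzik polynomials are
\begin{gather*}
\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e\ ,\qquad
\Phi_G=\sum_{\{T_1,T_2\}}|q^{T_1}|^2\prod_{e\notin T_1\cup T_2}\alpha_e\ ,\\
\Xi_G=\Phi_G+\Big(\sum_e m_e^2\alpha_e\Big)\Psi_G\ .
\end{gather*}
Here $T$ runs over spanning trees, $\{T_1,T_2\}$ over spanning forests with two
components, and $q^{T_1}$ is the total momentum entering $T_1$. We write
$\sigma_G=\R_{>0}^E/\R_{>0}$ for the open projective simplex, on which we fix an
orientation, and
$\Omega_G=\sum_e(-1)^e\alpha_e\,d\alpha_1\wedge\ldots\wedge
\widehat{d\alpha_e}\wedge\ldots\wedge d\alpha_N$.

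\subsection{Canonical forms and the main theorem}
Choose a basis $c_1,\ldots,c_{h_G}\in\Z^E$ of $H_1(G;\Z)$ and a routing
$\mu\in\F^E$ of the external momenta. The graph Laplacian and the generalised
graph Laplacian are
\begin{equation}\label{Laplacians}
\Lambda_G=\Big(\sum_e\alpha_ec_{i,e}c_{j,e}\Big)_{i,j}\ ,\qquad
\widetilde\Lambda_G=\begin{pmatrix}\Lambda_G&\ell\\ \ell^*&x\end{pmatrix},
\end{equation}
where $\ell_i=\sum_e\alpha_ec_{i,e}\mu_e$ and
$x=\sum_e\alpha_e(|\mu_e|^2+m_e^2)$. If $\F=\HH$, let $\chi$ replace each
quaternion by its $2\times2$ complex matrix, and put $\kappa=2$. If $\F=\C$, let
$\chi$ be the identity and put $\kappa=1$. For odd $n\geq3$ set
\[
\beta^n_X=\tr\big((X^{-1}dX)^n\big)\ ,\qquad
\omega^n_G=\beta^n_{\Lambda_G}\ ,\qquad
\varpi^n_G=\beta^n_{\chi(\widetilde\Lambda_G)}\ .
\]
The last two are the canonical forms of the first and second kinds. If $G$ is
scaleless (\S\ref{sect: graphs}), then $\widetilde\Lambda_G$ is singular and we
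put $\varpi^n_G=\kappa\,\omega^n_G$ instead.

Let $\Alg$ be the exterior algebra over $\Q$ on symbols $\omega^n,\varpi^n$ of
degree $n=3,5,7,\ldots$, with the coproduct
$\Delta\eta=\sum\eta'\otimes\eta''$ for which these symbols are primitive.
Substitution turns any $\eta\in\Alg$ into a \emph{canonical form} $\eta_G$. Some
generators, such as $\omega^3$, always give zero; there is no need to discard
them.

\begin{thm}[Brown]\label{thm: main}
Let $G$ be a connected graph with $N\geq2$ edges, real masses, and momenta in
$\C$ or $\HH$. For $\eta\in\Alg$, the form $\eta_G$ is a closed form on
$\sigma_G$ which does not depend on the $c_i$ or on $\mu$.
\begin{enumerate}
\item If $\eta$ has degree $N-1$, then $I_G(\eta)=\int_{\sigma_G}\eta_G$
converges absolutely. It is a real-analytic function on the region of generic
kinematics.
\item One has $\det\Lambda_G=\Psi_G$ and
$\det\chi(\widetilde\Lambda_G)=\Xi_G^{\,\kappa}$. If $\eta$ has degree $N-1$,
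then
\begin{equation}\label{shape}
\eta_G=\frac{Q}{\Psi_G^a\,\Xi_G^b}\,\Omega_G
\end{equation}
for some integers $a,b\geq0$, where $Q$ is a polynomial over $\Q$ in the
$\alpha_e$, the $m_e^2$, the entries of the $\chi(q_i)$ and their conjugates.
\item If $\eta$ has degree $N-2$, then
\begin{equation}\label{Stokes}
\sum_{e\in E}\int_{\sigma_{G/e}}\eta_{G/e}
+\sum_{\substack{\gamma\ \mathrm{motic}\\ 1<|\gamma|<N}}\ \sum_{(\eta)}
\int_{\sigma_\gamma}\eta'_\gamma\int_{\sigma_{G/\gamma}}\eta''_{G/\gamma}=0\ .
\end{equation}
\end{enumerate}
\end{thm}

The inner sum in \eqref{Stokes} is over the terms of $\Delta\eta$, and a form of
the wrong degree has integral zero. Motic subgraphs and orientations are defined
in \S\ref{sect: notations}. These are the three assertions of
\cite[\S1.1]{Br22}, in the precise form of Theorems 7.1, 7.2, 10.1 and 10.2 of
that paper. Genericity of the kinematics is assumed there for convergence and
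for \eqref{Stokes}. We need it only for analyticity.

\subsection{Method and earlier work}
Take $t_e=\log\alpha_e$ as coordinates, so that $\sigma_G$ becomes a vector
space. Suppose that the $t_e$ for $e\in\gamma$ lie below all the others by a gap
$\delta$. We show that
\begin{equation}\label{intro: estimate}
\eta_G=\sum\eta'_\gamma\wedge\eta''_{G/\gamma}+O\big(\exp(-\delta/2)\big)\ ,
\end{equation}
uniformly on the whole of $\sigma_G$. The main term comes from a space of
dimension $N-2$, so it vanishes in degree $N-1$. Every distant point of
$\sigma_G$ has a large gap, so a form of top degree decays exponentially and is
integrable. In degree $N-2$, integrating \eqref{intro: estimate} over the facets
of a large permutohedron gives \eqref{Stokes}.

The factorisation in \eqref{intro: estimate} is due to Brown, who obtains it as
a restriction to an exceptional divisor. His argument needs the blow-ups of
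\cite{BEK,Br17}, the product structure of their boundary, the theorem that the
strict transforms of the graph hypersurfaces miss the compactified simplex, and
a cancellation of poles \cite[Theorem 7.4]{Br21}. Blow-ups are also the method
of \cite{Br23}, for cones of real quadratic forms, and of \cite{BHP}, for
Pfaffian forms. The new ingredient here is the uniformity of the error term. It
makes all four steps unnecessary, and nested subgraphs never have to be
considered. The extension of $\eta_G$ to the blow-up becomes a corollary
(\S\ref{sect: divisors}).

A different route to finiteness was found by Rojas \cite{Ro}, for the single
form $\beta^{2r-1}$ on a simplex spanned by $2r$ Hermitian forms of rank one on
$\C^r$. He identifies the integral with Goncharov's Grassmannian polylogarithm;
Portner \cite{Po} proves a related identity for real configurations. These
results do not cover products of forms or other degrees, nor massive edges,
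which contribute Hermitian forms of rank two.

Several of our tools are classical. Estimating invariant forms in orthonormal
frames and logarithmic coordinates is in the spirit of Borel \cite{Bo}. Ordering
the parameters $\alpha_e$ goes back to Hepp \cite{He}, and the role of
permutohedra in Feynman integrals is well known \cite{Sch,Pan}. For the
determinants we use the Cauchy--Binet formula as in \cite{BEK,Pat} and a Schur
complement as in \cite[\S2]{Bl}. This replaces the spanning forest identities,
Dodgson identity and Moore determinant of \cite{Br22}. The massless
quaternionic determinant is due to Bloch and Kreimer \cite{BK}.

\subsection{Contents}
After fixing conventions in \S\ref{sect: notations}, we compute the determinants
in \S\ref{sect: det} and express canonical forms through families of Hermitian
forms in \S\ref{sect: families}. The estimate \eqref{intro: estimate} is proved
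in \S\ref{sect: infinity}, and Theorem \ref{thm: main} is completed in
\S\ref{sect: integrals}. Section \ref{sect: complements} contains complements
which are not needed for the proof.

\section{Notations and conventions}\label{sect: notations}

\subsection{Graphs and subgraphs}\label{sect: graphs}
Let $q=(q_v)$ list the total external momentum at each vertex, and let
$\partial$ be the boundary map from edges to vertices. We allow disconnected
graphs, provided that $q$ sums to zero on each component. This is exactly the
condition for a \emph{routing}, a solution of $\partial\mu=q$, to exist. The
definitions of $\Lambda_G$, $\widetilde\Lambda_G$ and $\eta_G$ then apply
unchanged. A graph is \emph{scaleless} if all $q_v$ and all $m_e$ vanish.

A subgraph $\gamma$ is a subset of $E$, taken together with all the vertices.
The quotient $G/\gamma$ has one vertex for each component of $\gamma$, and
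retains the legs of $G$ and the edges $E\setminus\gamma$ with their masses. We
call $\gamma$ \emph{mass-momentum spanning} (m.m.) if $G/\gamma$ is scaleless.
This means that $\gamma$ contains all massive edges and that $q$ sums to zero on
each of its components. An m.m.\ subgraph inherits the kinematics of $G$. Any
other subgraph is given zero masses and momenta. Finally, $\gamma$ is
\emph{motic} if for every $e\in\gamma$, either $e$ is not a bridge of $\gamma$,
or $\gamma$ is m.m.\ and $\gamma\setminus e$ is not.

For a fixed set of massive edges, the kinematics are \emph{generic} if the
masses of these edges are non-zero and no non-empty proper subset of the $q_i$
has sum zero. In that case the momentum condition on an m.m.\ subgraph says that
all legs meet the same component, so the definitions above agree with those of
\cite{Br17,Br22}.

\subsection{Quaternions}\label{sect: quat}
We view $\HH=\C\oplus\mathsf j\,\C$ as a complex vector space by right
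multiplication. Left multiplication by $a+\mathsf jb$ has matrix
$\chi(a+\mathsf jb)=
\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$.
Applied entrywise, $\chi$ respects products and conjugate transposes. If $M$ is
a quaternionic Hermitian matrix, then $y\mapsto y^*My$ is a complex Hermitian
form with matrix $\chi(M)$.

\subsection{Logarithmic coordinates}\label{sect: log}
For a non-empty finite set $E$, the coordinates $t_e=\log\alpha_e$ identify
$\sigma_E=\R^E_{>0}/\R_{>0}$ with the vector space $\R^E/\R(1,\ldots,1)$. It has
the norm $\|t\|=\max_e t_e-\min_e t_e$. \emph{All bounds on differential forms
refer to their coefficients with respect to exterior products of the $dt_e$.}

For $\emptyset\neq S\subsetneq E$, define the gap function and a linear
projection by
\[
\delta_S(t)=\min_{f\notin S}t_f-\max_{e\in S}t_e\ ,\qquad
p_S:\sigma_E\to\sigma_S\times\sigma_{E\setminus S}\ ,\quad
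t\mapsto(t|_S,t|_{E\setminus S})\ .
\]
The kernel of $p_S$ is spanned by the indicator vector $\mathbf 1_S$. Given an
orientation of $\sigma_E$, we orient $\sigma_S\times\sigma_{E\setminus S}$ so
that $-\mathbf 1_S$, followed by a lift of a positive basis, is a positive
basis. This is the usual boundary orientation, the outward direction being the
one in which the edges of $S$ shrink. It is the orientation used in
\eqref{Stokes}, with $S=\{e\}$ or $S=\gamma$.

\section{Determinants of the Laplacians}\label{sect: det}

\begin{prop}\label{prop: det}
If $G$ is connected, then $\det\Lambda_G=\Psi_G$ and
$\det\chi(\widetilde\Lambda_G)=\Xi_G^{\,\kappa}$.
\end{prop}

\begin{proof}
Suppose first that $q$ and $\mu$ are real and that the masses vanish. Let $H$ be
the matrix with columns $c_i$, let $\widetilde H=(H\,|\,\mu)$, and let
$D=\operatorname{diag}(\alpha_e)$. Then $\Lambda_G=H^TDH$ and
$\widetilde\Lambda_G=\widetilde H^TD\widetilde H$. The Cauchy--Binet formula
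gives
\[
\det\Lambda_G=\sum_{|I|=h_G}(\det H_I)^2\prod_{e\in I}\alpha_e\ ,\qquad
\det\widetilde\Lambda_G=\sum_{|J|=h_G+1}(\det\widetilde H_J)^2
\prod_{e\in J}\alpha_e\ ,
\]
where a subscript selects rows. A minor vanishes if the omitted edges contain a
cycle, since that cycle gives a relation between its columns. So we may assume
that $E\setminus I$ is a spanning tree and that $E\setminus J$ is a spanning
forest $\{T_1,T_2\}$. The fundamental cycles of a spanning tree form a basis of
$H_1(G;\Z)$, whence $\det H_I=\pm1$. Next choose $e\in J$ joining $T_1$ to
$T_2$. Column operations of determinant $\pm1$ turn the $c_i$ into the
fundamental cycles of the tree $T_1\cup T_2\cup e$, and $\mu$ into the routing
supported on that tree. Then $\det\widetilde H_J=\pm\mu_e=\pm q^{T_1}$. Thus
$\det\Lambda_G=\Psi_G$ and $\det\widetilde\Lambda_G=\Phi_G$.

In general, clearing $\ell$ and $\ell^*$ in \eqref{Laplacians} by unipotent row
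and column operations gives $\det\chi(\widetilde\Lambda_G)=(s\,\Psi_G)^\kappa$,
where $s=x-\ell^*\Lambda_G^{-1}\ell$. Since $\Lambda_G$ is real and symmetric,
\[
s=\sum_e m_e^2\alpha_e+\Big(\sum_e\alpha_e|\mu_e|^2
-\sum_{i,j}(\Lambda_G^{-1})_{ij}\operatorname{Re}(\bar\ell_i\ell_j)\Big)\ .
\]
Both the bracket and $\Phi_G$ are sums of one contribution from each real
coordinate of $\F$. By the real case, the bracket is therefore $\Phi_G/\Psi_G$.
Hence $s\,\Psi_G=\Xi_G$.
\end{proof}

\section{Invariant forms associated to positive families}\label{sect: families}

\subsection{Positive families}
A \emph{positive family} $A=(A_e)_{e\in E}$ is a collection of positive
semi-definite Hermitian forms on a finite-dimensional complex vector space $V$,
whose sum is positive definite. We write $A_e[v]=A_e(v,v)$. Let $X$ be the
matrix of $\sum_e\alpha_eA_e$ in some basis and set $\beta^n_A=\beta^n_X$, which
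is zero if $V=0$. The next lemma is classical.

\begin{lem}\label{lem: invariant}
For odd $n\geq3$, the form $\beta^n_A$ is independent of the basis, is closed,
and descends from $\R_{>0}^E$ to $\sigma_E$.
\end{lem}

\begin{proof}
Let $M=X^{-1}dX$. A change of basis conjugates $M$ by a constant matrix. For
$k\geq1$ we have $\tr M^{2k}=0$, since moving one factor past the other $2k-1$
changes the sign. From $dM=-M^2$ we get $d\tr M^n=-\tr M^{n+1}=0$. Multiplying
$X$ by a positive function $g$ replaces $M$ by $M+\theta$, where
$\theta=d\log g$ is a scalar $1$-form. As $(M+\theta)^2=M^2$, this changes
$\tr M^n$ by $\tr(M^{n-1})\wedge\theta=0$. For $g=1/\sum_e\alpha_e$, the matrix
$gX$ is a function on $\sigma_E$.
\end{proof}

For $\emptyset\neq S\subsetneq E$, consider the common kernel
\[
K=\{v\in V:\ A_f[v]=0\hbox{ for all }f\notin S\}\ .
\]
The forms $A_e$ with $e\in S$ restrict to a positive family $A|S$ on $K$. The
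forms $A_f$ with $f\notin S$ descend to a positive family $A/S$ on $V/K$.

\subsection{The families of a graph}
Put
\[
V_G=\{(k,\lambda)\in\F^E\times\F:\ \partial k=q\lambda\}\ ,\qquad
A_e[k,\lambda]=|k_e|^2+m_e^2\,|\lambda|^2\ ,
\]
with the additional condition $\lambda=0$ if $G$ is scaleless. This is a variant
of the extension by momenta of \cite[\S5.1]{Br22}. If every $A_e$ vanishes on
$(k,\lambda)$, then $k=0$, so $q\lambda=0$ and all $m_e\lambda=0$, which forces
$\lambda=0$. We therefore have a positive family $A_G$.

If $G$ is not scaleless, the vectors $(c_i,0)$ and $(\mu,1)$ form a basis of
$V_G$ as a right $\F$-vector space, in which $\sum_e\alpha_eA_e$ has matrix
$\widetilde\Lambda_G$. By \S\ref{sect: quat}, its complex matrix is
$\chi(\widetilde\Lambda_G)$. If $G$ is scaleless, the complex matrix is
$\chi(\Lambda_G)$, which is a direct sum of $\kappa$ copies of $\Lambda_G$. In
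both cases
\[
\varpi^n_G=\beta^n_{A_G}\ .
\]
The same construction with $\F=\C$ and zero kinematics gives $\omega^n_G$. Lemma
\ref{lem: invariant} now proves the opening assertion of Theorem
\ref{thm: main}.

\begin{lem}\label{lem: subquotient}
For $\emptyset\neq\gamma\subsetneq E$, one has $A_G|\gamma\cong A_\gamma$ and
$A_G/\gamma\cong A_{G/\gamma}$.
\end{lem}

\begin{proof}
The space $K$ consists of the $(k,\lambda)\in V_G$ such that $k$ is supported on
$\gamma$ and $m_f\lambda=0$ for all $f\notin\gamma$. If $\gamma$ is m.m., this
is $V_\gamma$ by definition. If not, these conditions force $\lambda=0$, so
$K=H_1(\gamma;\F)=V_\gamma$ again. In both cases the forms agree.

Define $\rho:V_G\to V_{G/\gamma}$ by forgetting the $k_e$ with $e\in\gamma$, and
also replacing $\lambda$ by $0$ if $\gamma$ is m.m. This map preserves $A_f$ for
$f\notin\gamma$. Since $A_{G/\gamma}$ is a positive family, $\ker\rho=K$. Given
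$(k,\lambda)\in V_{G/\gamma}$, extend $k$ by zero on $\gamma$. Then
$q\lambda-\partial k$ sums to zero on each component of $\gamma$, so it equals
$\partial k'$ for some $k'$ supported on $\gamma$. The vector $(k+k',\lambda)$
is a preimage of $(k,\lambda)$, and so $\rho$ is surjective.
\end{proof}

\section{A uniform estimate at infinity}\label{sect: infinity}

\begin{thm}\label{thm: estimate}
Let $A$ be a positive family and let $n\geq3$ be odd. Then $\beta^n_A$ is
bounded on $\sigma_E$. For $\emptyset\neq S\subsetneq E$ one has, on all of
$\sigma_E$,
\[
\beta^n_A=p_S^*\big(\beta^n_{A|S}+\beta^n_{A/S}\big)
+O\big(\exp(-\delta_S/2)\big)\ ,
\]
where the implied constant depends only on $A$ and $n$.
\end{thm}

\begin{proof}
Fix a point $t\in\R^E$ and put $B_e=\alpha_eA_e$. At this point
\[
X=\sum_eB_e\ ,\qquad dX=\sum_eB_e\,dt_e\ .
\]
Every basis of $V$ gives the same form $\beta^n_A$, so we may compute its value
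at $t$ in a basis chosen to suit $t$. In a basis which is orthonormal for
$\sum_eB_e$ we have $X=1$ and $0\leq B_e\leq1$. All entries of the $B_e$ then
have modulus at most $1$, which shows that $\beta^n_A$ is bounded.

Now fix a complement $W$ of $K$ in $V$, independently of $t$. The form
$\sum_{f\notin S}A_f$ is positive definite on $W$, so there is a constant $c>0$
with $\sum_{e\in S}A_e\leq c\sum_{f\notin S}A_f$ on $W$. Consequently
\begin{equation}\label{small}
\sum_{e\in S}B_e\ \leq\ \varepsilon^2\sum_{f\notin S}B_f\quad\hbox{on }W,
\qquad\hbox{where }\varepsilon=\sqrt c\,\exp(-\delta_S(t)/2)\ .
\end{equation}
The three forms in the statement are bounded, so it suffices to treat the case
where $\varepsilon$ is smaller than a fixed positive constant.

Choose a basis of $K$ which is orthonormal for $\sum_{e\in S}B_e$, and a basis
of $W$ which is orthonormal for $\sum_{f\notin S}B_f$. Let $e\in S$. Then
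$B_e[v]\leq1$ for each basis vector $v$ of $K$, and $B_e[w]\leq\varepsilon^2$
for each basis vector $w$ of $W$, by \eqref{small}. The Cauchy--Schwarz
inequality gives the block matrices
\[
B_e=\begin{pmatrix}B'_e&O(\varepsilon)\\
O(\varepsilon)&O(\varepsilon^2)\end{pmatrix}\quad(e\in S)\ ,\qquad
B_f=\begin{pmatrix}0&0\\0&B''_f\end{pmatrix}\quad(f\notin S)\ ,
\]
where the $B'_e$ and $B''_f$ are positive semi-definite, $\sum B'_e=1$ and
$\sum B''_f=1$. Hence $X=1+O(\varepsilon)$, so $X^{-1}=1+O(\varepsilon)$, and
\[
X^{-1}dX=\begin{pmatrix}\sum_{e\in S}B'_e\,dt_e&0\\
0&\sum_{f\notin S}B''_f\,dt_f\end{pmatrix}+O(\varepsilon)\ .
\]
The two diagonal blocks are bounded, and they are exactly the values of
$X^{-1}dX$ for the families $A|S$ and $A/S$, in the chosen bases of $K$ and
$W\cong V/K$. Take the trace of the $n$th power.
\end{proof}

For $\eta\in\Alg$, let $\Delta_\gamma\eta$ denote the form
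$\sum\eta'_\gamma\wedge\eta''_{G/\gamma}$ on
$\sigma_\gamma\times\sigma_{G/\gamma}$.

\begin{cor}\label{cor: estimate}
For any graph $G$, any $\eta\in\Alg$ and any $\emptyset\neq\gamma\subsetneq E$,
\[
\eta_G=p_\gamma^*\,\Delta_\gamma\eta+O\big(\exp(-\delta_\gamma/2)\big)
\qquad\hbox{uniformly on }\sigma_G\ .
\]
\end{cor}

\begin{proof}
For a generator of $\Alg$ this is Theorem \ref{thm: estimate} together with
Lemma \ref{lem: subquotient}. The maps $\eta\mapsto\eta_G$ and
$\eta\mapsto p_\gamma^*\Delta_\gamma\eta$ are algebra homomorphisms with values
in bounded forms, so the estimate passes to sums and products.
\end{proof}

\section{Canonical integrals and their relations}\label{sect: integrals}

\subsection{Convergence}
\begin{prop}\label{prop: converges}
Let $G$ be a graph with $N\geq1$ edges, not necessarily connected, and let
$\eta\in\Alg$ have degree $N-1$. Then $\eta_G$ is absolutely integrable on
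$\sigma_G$.
\end{prop}

\begin{proof}
If $N=1$ then $\sigma_G$ is a point. Otherwise, arrange the coordinates of
$t\in\sigma_G$ in increasing order. The $N-1$ successive differences add up to
$\|t\|$, so $\delta_\gamma(t)\geq\|t\|/N$ for some $\gamma$. The form
$\Delta_\gamma\eta$ is zero, because $\sigma_\gamma\times\sigma_{G/\gamma}$ has
dimension $N-2$. As there are finitely many $\gamma$, Corollary
\ref{cor: estimate} gives
\[
\eta_G=O\big(\exp(-\|t\|/(2N))\big)\ ,
\]
which is integrable on the vector space $\sigma_G$.
\end{proof}

\subsection{Shape of the integrand and analyticity}
Let $G$ and $\eta$ be as in parts (1) and (2) of Theorem \ref{thm: main}. Take
the routing supported on a fixed spanning tree, so that each $\mu_e$ is an
integer combination of the $q_i$. By Cramer's rule and Proposition
\ref{prop: det}, there are $a,b$ such that $\Psi_G^a\Xi_G^b\,\eta_G$, written in
terms of the $d\alpha_e$, has coefficients in the polynomial ring described in
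(2). We take $b=0$ if $G$ is scaleless. Since $\eta_G$ has top degree on
$\sigma_G$, this form equals $Q\,\Omega_G$ for some function $Q$. Both
$\alpha_1Q$ and $\alpha_2Q$ are polynomials, and therefore so is $Q$. This
proves (2).

Let $U$ be the region of generic kinematics, an open set in a real vector space.
Write $Q_u$ and $\Xi_u$ for the polynomials in $\alpha$ at the point $u\in U$.
We may assume that $G$ is not scaleless, since otherwise $I_G(\eta)$ is constant.
Choose $u_1,\ldots,u_r\in U$ such that the $Q_{u_j}$ are a basis for the span of
all the $Q_u$. Then $Q_u=\sum_jg_j(u)Q_{u_j}$ for certain polynomials $g_j$, and
\begin{equation}\label{interpolation}
\eta_G=\sum_jg_j(u)\,\frac{Q_{u_j}\,\Omega_G}{\Psi_G^a\,\Xi_u^b}\ .
\end{equation}
Each coefficient of $\Xi_u$ is a sum of terms $m_e^2$ and
$|\sum_{i\in I}q_i|^2$, so it is either identically zero or positive throughout
$U$. Any point of $U$ thus has a complex neighbourhood on which the non-zero
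coefficients have real part bounded below by a positive constant. On this
neighbourhood $|\Xi_u|\geq c\,\Xi_{u_j}$ for some $c>0$, all $j$, and all
positive $\alpha$. The $j$th fraction in \eqref{interpolation} is therefore
holomorphic in $u$ and dominated by a constant multiple of $|\eta_G|$ at $u_j$,
which is integrable by Proposition \ref{prop: converges}. Its integral is
holomorphic, and (1) follows.

\subsection{Stokes' formula}
Let $\Pi_E\subset\sigma_E$ be the permutohedron, that is, the convex hull of the
classes of the bijections $t:E\to\{1,\ldots,N\}$. It has dimension $N-1$, since
each $\mathbf 1_e-\mathbf 1_f$ is a difference of two bijections. The origin is
the average of all the bijections, and so is an interior point.

We recall its facets. A linear function $\sum_ew_et_e$ with $\sum_ew_e=0$ is
maximal on those bijections for which $t_e<t_f$ whenever $w_e<w_f$. Their convex
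hull is a product of permutohedra, one for each level set of $w$, and is a facet
exactly when there are two level sets. The facets are thus indexed by
$\emptyset\neq\gamma\subsetneq E$, the facet $F_\gamma$ being spanned by the
bijections which send $\gamma$ to $\{1,\ldots,|\gamma|\}$. It follows that:
\begin{itemize}
\item $\delta_\gamma\geq1$ on $F_\gamma$, and $-\mathbf 1_\gamma$ points
outwards along $F_\gamma$;
\item $p_\gamma$ maps $F_\gamma$ isomorphically onto
$\Pi_\gamma\times\Pi_{E\setminus\gamma}$.
\end{itemize}
In particular, $p_\gamma$ takes the boundary orientation of $F_\gamma$ to the
orientation of \S\ref{sect: log}.

\begin{proof}[Proof of Theorem \ref{thm: main} (3)]
The form $\eta_G$ is smooth and closed on $\sigma_G$. Apply Stokes' formula to
the dilated polytope $R\,\Pi_E$, and Corollary \ref{cor: estimate} to each of
its facets:
\[
0=\sum_\gamma\int_{RF_\gamma}\eta_G
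=\sum_\gamma\int_{R\Pi_\gamma\times R\Pi_{E\setminus\gamma}}\Delta_\gamma\eta
\ +\ O\big(R^{N-2}\exp(-R/2)\big)\ .
\]
Let $R\to\infty$. By Proposition \ref{prop: converges}, applied to $\gamma$ and
to $G/\gamma$, we obtain
\[
0=\sum_{\emptyset\neq\gamma\subsetneq E}\ \sum_{(\eta)}
\int_{\sigma_\gamma}\eta'_\gamma\int_{\sigma_{G/\gamma}}\eta''_{G/\gamma}\ .
\]
If $\gamma=\{e\}$, then $\sigma_\gamma$ is a point and only the term
$1\otimes\eta$ contributes. These terms give the first sum in \eqref{Stokes}.

It remains to discard the non-motic $\gamma$ with $|\gamma|\geq2$. Such a
$\gamma$ has a bridge $e$ for which either $\gamma$ is not m.m., or
$\gamma\setminus e$ is m.m. In both cases, for the kinematics carried by
$\gamma$, the edge $e$ is massless and $q$ sums to zero on each component of
$\gamma\setminus e$. Summing the equation $\partial k=q\lambda$ over the
component containing one end of $e$ gives $k_e=0$. Thus $A_e=0$ on $V_\gamma$,
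and the same holds for the family with zero kinematics. Every $\eta'_\gamma$ is
therefore pulled back from $\sigma_{\gamma\setminus e}$, which has smaller
dimension than $\sigma_\gamma$. Hence $\int_{\sigma_\gamma}\eta'_\gamma=0$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\section{Complements and examples}\label{sect: complements}

\subsection{Behaviour along exceptional divisors}\label{sect: divisors}
The estimate also yields the algebraic statement \cite[Theorem 9.3]{Br22} on
which the original proof rests. Assume generic kinematics, and let $P^G$ be the
iterated blow-up of $\mathbb P^{N-1}$ along the subspaces
$\{\alpha_e=0,\ e\in\gamma\}$ for $\gamma$ motic \cite{Br17}. It is a smooth
variety in which the complement of the torus is a union of divisors $D_\gamma$,
where $\gamma$ is motic or a single edge. At a general point of $D_\gamma$ one
has coordinates $(z,y)$ given by
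\[
\alpha_e=zy_e\quad(e\in\gamma)\ ,\qquad\alpha_f=y_f\quad(f\notin\gamma)\ ,
\]
where one $y$ in each group is set to $1$, and $D_\gamma=\{z=0\}$. Let
$Y_G\subset P^G$ be the closure of the zero locus in the torus of $\Psi_G\Xi_G$
(of $\Psi_G$, if $G$ is scaleless).

\begin{cor}\label{cor: divisors}
Every canonical form $\eta_G$ extends to a regular form on $P^G\setminus Y_G$,
whose restriction to $D_\gamma$ is $\Delta_\gamma\eta$.
\end{cor}

\begin{proof}
Expand $\eta_G-p_\gamma^*\Delta_\gamma\eta$ in exterior products of $dz/z$ and
the $dy/y$. The coefficients are rational functions of $(z,y)$. By Corollary
\ref{cor: estimate}, they tend to zero as $z\to0^+$ for every positive $y$. The
positive $y$ are Zariski dense, so the coefficients vanish to order at least one
along $z=0$. The difference is therefore regular at a general point of
$D_\gamma$ and restricts to zero there, while $p_\gamma^*\Delta_\gamma\eta$
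involves only $y$. Thus $\eta_G$ has no polar divisor on the smooth variety
$P^G\setminus Y_G$, and so is regular on it.
\end{proof}

\begin{rem}
Our statements differ from the text of \cite{Br22} in three details. The degree
of the integrand in Theorem 10.1 there should read $N-1$. The factor $\kappa=2$
for scaleless graphs in the quaternionic case is left implicit there. Lastly,
Theorem 9.3 (i) there asserts that a form of the first kind vanishes on
$D_\gamma$ when $\gamma$ is m.m.\ and has a bridge. The restriction is in fact
$\omega^n_\gamma+\omega^n_{G/\gamma}$, which is non-zero if, for instance,
$n=5$, $\gamma$ is a path of two massive edges, and $G/\gamma$ is the massless
wheel with three spokes. This does not affect \eqref{Stokes}.
\end{rem}

\subsection{Massive polygons}
Let $G$ be a polygon all of whose edges are massive. A non-empty proper subgraph
is a forest and is not m.m., so it is not motic. Only the first sum in
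\eqref{Stokes} survives. The pentagon with $\F=\C$ and $\eta=\varpi^3$ gives the
five-term relation between box integrals of \cite[\S12]{Br22}. The heptagon with
$\F=\HH$ and $\eta=\varpi^5$ gives the seven-term relation between hexagon
integrals of \cite[\S13]{Br22}. Both hold for all Euclidean momenta, including
those for which some partial sums vanish.

\end{document}
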